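# Current Reversal without Periodic Windows in Deterministic Ratchets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a damped particle with inertia in a periodic potential, rocked sinusoidally and without noise. Its current reversals have been attributed to bifurcations from chaotic to periodic motion, visible or hidden. We prove that no such bifurcation is needed. For every asymmetric sawtooth, and for kinked potentials arbitrarily close to any smooth one, there are intervals of amplitudes in which the motion is chaotic and no periodic orbit attracts. There the current is the same for almost every initial condition, is continuous, and can reverse arbitrarily many times. We derive an explicit asymptotic formula that locates the reversals, and show that the diffusion is normal at all of them.

---

A periodic structure without reflection symmetry can turn a force of zero mean into a steady drift. This ratchet effect has been studied in connection with molecular motors, particle separation and Josephson devices [1]. One of the simplest models is the rocked ratchet with inertia and without noise. Jung, Kissner and Hänggi [2] found numerically that its transport can be regular or chaotic, and that its current changes sign several times as the amplitude grows.

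Mateos [3] attributed the reversal to a bifurcation from chaos to a periodic orbit, near which he observed intermittency and superdiffusion. The intermittency was later identified as type I [4]. Barbi and Salerno [5] reported reversals of single trajectories without such a bifurcation. Kenfack, Sweetnam and Pattanayak [6] then examined converged ensembles. Some reversals that seemed to occur inside chaos turned out, on magnification, to involve hidden periodic windows. For others no window was found, and the question was left open, since a numerical scan cannot exclude a narrow one. To our knowledge there is no proof that a chaotic current can reverse without periodic windows in this equation, and no formula for that current. Analytic results exist for maps: exact drifts for piecewise linear maps [7], and approximate finite-time currents for kicked ratchets [8].

In this paper we give both the proof and the formula. At large amplitude the potential acts only near the turning points, as two kicks per period, a reduction familiar from multiple passage through a resonance [9]. Kinks in the potential replace the folds of the resulting map by cusps, with the square-root singularity typical of grazing [10]. That loss of smoothness can make chaos robust is known for piecewise smooth maps [11] and Fermi–Ulam models [12].

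We use the dimensionless equation of Ref. [3],

$$\ddot x+b\dot x+V'(x)=a\cos wt, \tag{1}$$

where $V$ is continuous and has period one. The force $f=-V'$ jumps by $\Delta_j\ne0$ at finitely many kinks $x_j$ per period. It is smooth on each closed interval between consecutive kinks, which we call a cell. Define

$$A=\frac{a}{w\sqrt{w^2+b^2}},\qquad \kappa=\frac1{bw\sqrt A}. \tag{2}$$

Here $A$ is the amplitude of the free oscillation, that is, the periodic motion when $V=0$, and $\kappa$ will be the kick strength. The kicks at the right ($\sigma=+$) and left ($\sigma=-$) turning points have the shapes

$$g_\sigma(x)=\int_{-\infty}^{\infty}f(x-\sigma t^2/2)\,dt=\sum_{n\ne0}\frac{f_n}{\sqrt{|n|}}\,e^{2\pi inx-i\sigma\pi\,{\rm sgn}(n)/4}, \tag{3}$$

where $f_n$ are the Fourier coefficients of $f$.

Writing $g_+(x)=\sqrt2\int_0^\infty f(x-u)u^{-1/2}du$ shows that on each closed cell $g_+$ is a smooth function of $s$, where $s^2$ is the distance to the left end $x_j$. Also $g_+'\sim\sqrt2\Delta_j/s$ as $s\to0$. The same holds for $g_-$ with the right end. We call $V$ *fold-free* if $g_+'$ and $g_-'$ vanish nowhere in the cells, including their one-sided limits at the ends. Then $dg_\sigma/ds\neq0$ on every closed cell.

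Let $G_\sigma$ be the primitive of $g_\sigma$ with zero mean, and put

$$\Phi(A,\kappa)=\sum_j\left[\frac{G_-\big(x_j-2A+\kappa g_+(x_j)\big)}{g_+'(x_j-0)}-\frac{G_+\big(x_j+2A+\kappa g_-(x_j)\big)}{g_-'(x_j+0)}\right], \tag{4}$$

where the sum runs over the kinks in one period.

Our main result is the following. *Let $V$ be fold-free. There are constants $K_0,C,c>0$ depending only on $V$, and for each $K\ge K_0$ a number $\delta>0$, with this property. Suppose that*

$$b\le\delta,\qquad w\le\delta b,\qquad b^2\ln(1/w)\le\delta. \tag{5}$$

*Then, on the whole interval of amplitudes for which $K\le\kappa\le2K$:*

*(i) Almost every trajectory has a Lyapunov exponent of at least $(w/\pi)\ln(c\kappa)>0$. There is no attracting periodic orbit, running or pinned.*

*(ii) The current $J=\lim x(t)/t$ exists and is the same for almost every initial condition. It is a continuous function of $a$.*

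*(iii) The current satisfies*

$$\left|\frac{2\pi J}{w}-\Phi(A,\kappa)\right|\le\frac C\kappa. \tag{6}$$

*(iv) For every ensemble with a bounded density of bounded support, $\langle(x-Jt)^2\rangle/2t$ converges to the same constant*

$$D=\frac{w\kappa^2}{2\pi}\Big(\sum_{n\neq0}\frac{|f_n|^2}{|n|}\Big)(1+\vartheta),\qquad|\vartheta|\le C\kappa^{-1/2}. \tag{7}$$

*(v) If $\Phi$ is not identically zero as a function of two variables, $J$ changes sign at least $c/(Kbw)^2$ times.*

Condition (5) holds, for example, when $w=b^2$ and $b$ is small. After the proof we verify the hypotheses for the potentials named in the abstract. Throughout, $C$ and $c$ denote constants that depend only on $V$. The constants in $O(\cdot)$ may also depend on $K$, and $o(1)$ tends to zero with $\delta$ at fixed $K$.

We first reduce Eq. (1) to a map. Measure time from a right turning point of the free oscillation, in units of $1/(w\sqrt A)$. Put $\eta=A^{-1/2}=\kappa bw$ and $\gamma=\kappa b^2$. By (5), the quantities $\gamma$, $\eta/\gamma$ and $\gamma\ln A$ are $o(1)$. With $x=y+A\cos\eta t$, Eq. (1) becomes $\ddot y+\gamma\dot y=\kappa\gamma f(x)$. For $q=\dot y/\gamma$ and $Y=y+q$ this reads

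$$\dot Y=\kappa f(x),\qquad \dot q=\kappa f(x)-\gamma q,\qquad v\equiv\dot x=\gamma q-\eta^{-1}\sin\eta t. \tag{8}$$

Trajectories that come to rest exactly on a kink form a null set, because the flux into a tube around such states tends to zero with its radius. All others cross the kinks transversally, and the flow contracts area at a constant rate.

After a transient that is uniform for bounded initial data, $\gamma|q|\le2\kappa\max|f|$. Then $v=-\eta^{-1}\sin\eta t+O(1)$ and $\dot v=-\cos\eta t+O(\gamma)$. If the time $\tau$ to the nearest multiple of $\pi/\eta$ exceeds a constant, $|v|$ is comparable to $\tau$. We use

$$\int f(x)\,dt=-\Big[\frac Vv\Big]-\int\frac{V\dot v}{v^2}\,dt. \tag{9}$$

It shows that the integral of $f$ over any part of a half period is $O(1)$. The integral is $O(1/\tau)$ if that part stays a time $\tau$ away from the turning times. Each half period damps $q$ by the factor $e^{-\pi b/w}$. Hence $q$ is eventually $O(1)$, and it is $o(1)$ at mid-swing, where $\cos\eta t=0$.

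Let $P_\sigma$ be the map from one mid-swing to the next, through a turning point of type $\sigma$. We claim that for every $\varepsilon>0$, if $\delta$ is small, there are coordinates $(z,p)$ close to $(Y+\sigma A,q)$ in which, for $|p|\le1$ and $z$ in any cell,

$$P_\sigma(z,p)=\big(h_\sigma(z),0\big)+E(s,p),\qquad h_\sigma(z)=z-2\sigma A+\kappa g_\sigma(z),\qquad\|E\|_{C^2}\le\varepsilon. \tag{10}$$

The norm is taken in the variables $(s,p)$. The maps commute with $z\to z+1$ and are jointly continuous in $z$, $p$ and $a$.

To prove this, fix a large length $L$ and let $r=A-|x-y|$. During the flight, where $r\ge L$, take $x$ as the independent variable:

$$\frac{dY}{dx}=\frac{\kappa f(x)}v,\qquad\frac{dq}{dx}=\frac{\kappa f(x)-\gamma q}v,\qquad v=\gamma q\pm\sqrt{2r-r^2/A}. \tag{11}$$

The right-hand sides are smooth in $(Y,q)$, since the jumps occur only in the independent variable. The first and second derivatives of $1/v$ with respect to $(Y,q)$ are $O(r^{-3/2}+\gamma/r)$. Their integrals over a flight are $O(L^{-1/2}+\gamma\ln A)$. Apart from terms containing these derivatives, the variational equations contain only the damping $-\gamma\,dx/v=-\gamma\,dt$.

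By Gronwall's inequality and (9), the map between mid-swing and a level with $r\approx L$ is therefore $(Y,q)\mapsto(Y,0)$, up to $O(L^{-1/2})+o(1)$ in $C^2$. This holds both for the approach to a turning point and for the departure from it. Likewise, the map between two mid-swing levels a bounded distance apart is the identity, up to $o(1)$ in $C^2$.

Now follow the particle from a fixed level with $r\approx L$ until it returns to that level, say for $\sigma=+$. Let $X$ be the value of $y+A$ on entry. The entry time, the entry velocity and the equation $\dot v=-\cos\eta t+\gamma(\kappa f-\gamma q)$ depend smoothly on $\gamma$ and $\eta$ down to zero. In that limit $x=X-t^2/2$, and both $Y$ and $q$ gain $\kappa\int f(X-t^2/2)\,dt$. The tails missing from (3) equal $2\int f(u)[2(X-u)]^{-1/2}du$, taken over $u$ below the entry level. They are $O(L^{-1/2})$, together with their derivatives in $X$.

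All crossings are transversal, except possibly that of a kink $x_j$ next to the turning point. Continue the force smoothly from the left past $x_j$. Let $x_j+\zeta$ be the maximum of $x$ for this modified problem. The function $\zeta$ is smooth, and equals $X-x_j$ in the limit. For $\zeta\le0$ the modified trajectory is the true one.

For $\zeta=s^2>0$, the Morse lemma shows that the crossing time $t_1$ and the crossing velocity are smooth in $s$ and the other variables. The time of return to $x_j$ is a simple root of $(x(t)-x_j)/(t-t_1)$, so it is smooth too. Thus the passage map is smooth up to $s=0$, jointly with $\gamma$ and $\eta$. For fixed $L$ it converges in $C^2$ to its limit.

It remains to choose the coordinates. At mid-swing, record $(Y,q)$ on the levels $x=k\in\mathbb Z$, and average over $k$ with a smooth partition of unity in $Y-k$. The result commutes with unit translations, and differs from each of these charts by $o(1)$ in $C^2$. In these coordinates $x_j+\zeta$ is $C^2$-close to $Y+A$. A further $C^2$-small change therefore makes $z=x_j+\zeta$ near each grazing line. The case $\sigma=-$ is the mirror image. Composing flight, turn and flight, and choosing first $L$ and then $\delta$, we obtain (10).

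We next study how these maps transport mass. We use measures on curves [13] and an inequality of Lasota–Yorke type [14]. From now on $K$ is large, and $\varepsilon$ is small depending on $K$.

Call a graph $p=Q(z)$ over an interval *admissible* if $|Q|,|Q'|,|Q''|\le1$. By (10), its part over a cell is mapped by $z'=H(s)$, where $H$ is within $O(\varepsilon)$ of $h_\sigma$ in $C^2$. So $|H'|\ge c\kappa$ and $|H''|\le C\kappa$. The image is a graph of $C^2$ norm $O(\varepsilon)$, and is again admissible. The inverse stretching factor $\varphi=|dz/dz'|=2s/|H'(s)|$ satisfies $|\varphi|,|d\varphi/ds|\le C/\kappa$. This gives the Lyapunov exponent in (i).

Consider a measure $\rho(z)dz$ on an admissible curve. Extend $\rho$ by zero and put $\|\rho\|={\rm var}\,\rho+\|\rho\|_1$, where var is the total variation. The image is a sum of such measures, one for each cell, with densities $\rho_i=(\varphi\rho)\circ H^{-1}$. The supremum of $|\rho|$ on a cell is at most its variation there plus $C$ times its $L^1$ norm there. Hence

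$$\sum_i{\rm var}\,\rho_i\le\frac C\kappa\|\rho\|. \tag{12}$$

The total norm of the family of densities therefore stays below $2\|\rho\|$ at all times. If we start with the uniform measure on $p=0$, the density $\bar\rho$ of $z$ modulo one always satisfies $\|\bar\rho-1\|\le C/\kappa$.

To show that the initial distribution is forgotten, we adapt the two seminorms of Demers and Liverani [15]. For a bounded function $\psi(z,p)$ of period one in $z$, let $m(\psi)=\int_0^1\psi(z,0)dz$. Let $\alpha$ and $\beta$ be the least constants such that

$$\Big|\int_I[\psi(z,Q)-m(\psi)]dz\Big|\le\alpha|I|^{1/2},\qquad\Big|\int_I[\psi(z,Q)-\psi(z,\tilde Q)]dz\Big|\le\beta\|Q-\tilde Q\|_{C^1}^{1/2} \tag{13}$$

for all intervals with $|I|\le1$ and all admissible $Q,\tilde Q$ over $I$. Write $[\psi]=\alpha+\beta$. This is finite if $\psi$ is Lipschitz in $p$.

Cut a density at the integers, and write its positive and negative parts as superpositions of indicators of intervals. The Cauchy–Schwarz inequality then gives

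$$\begin{aligned}\Big|\int[\psi(z,Q)-m(\psi)]\rho\,dz\Big|&\le C\alpha\,(\|\rho\|_1\|\rho\|)^{1/2},\\ \Big|\int[\psi(z,Q)-\psi(z,\tilde Q)]\rho\,dz\Big|&\le C\beta\,\|\rho\|\,\|Q-\tilde Q\|_{C^1}^{1/2}.\end{aligned} \tag{14}$$

We claim that

$$[\psi\circ P_\sigma]+|m(\psi\circ P_\sigma)-m(\psi)|\le\lambda[\psi],\qquad\lambda=C\kappa^{-1/2}<\tfrac12. \tag{15}$$

First consider $\int_I[\psi\circ P_\sigma-m(\psi)]dz$ along an admissible curve. If $|I|\le1/\kappa$, the image densities have total mass $|I|$ and, by (12), total norm at most $C/\kappa$. So (14) bounds the integral by $C\alpha\kappa^{-1/2}|I|^{1/2}$.

If $|I|>1/\kappa$, replace each image curve by $p=0$, at a cost $O(\varepsilon^{1/2})\beta$, and reduce $z$ modulo one. The resulting density has mean $|I|$ and variation at most $C/\kappa$, so it contributes at most $C\alpha/\kappa$. In both cases the integral is at most

$$\big(C\kappa^{-1/2}\alpha+O(\varepsilon^{1/2})\beta\big)|I|^{1/2}.$$

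Taking $I=[0,1]$ and $Q=0$ bounds the change of $m$. The bound on $\alpha(\psi\circ P_\sigma)$ follows.

Next take two curves over $I$ at $C^1$ distance $\nu$. In each cell their images, parametrized by $s$, differ by $O(\varepsilon\nu)$ in $C^1$, by (10). So the image graphs differ by $O(\varepsilon\nu)$ in $C^1$ over their common interval. The image densities have bounded norms and differ by $O(\varepsilon\nu)$ in $L^1$.

Move the part of the first density that lies over the common interval to the second curve. By (14) this costs $O((\varepsilon\nu)^{1/2})\beta$. What remains of the difference consists of densities of $L^1$ norm $O(\varepsilon\nu)$ and total signed mass zero. They contribute $O((\varepsilon\nu)^{1/2})\alpha$. Thus $\beta(\psi\circ P_\sigma)=O(\varepsilon^{1/2})[\psi]$, which completes the proof of (15).

Let $P^n$ be the composition of $n$ alternating maps that ends at the mid-swing where $\psi$ is defined. By (15), $m(\psi\circ P^n)$ converges to a limit $\mu(\psi)$. By (14), on every admissible curve,

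$$\Big|\int(\psi\circ P^n)\rho\,dz-\mu(\psi)\int\rho\,dz\Big|\le C\lambda^n[\psi]\,\|\rho\|. \tag{16}$$

Uniform approximation extends the convergence to all continuous $\psi$. The $z$-marginal of $\mu$ has a bounded density. A smooth ensemble in the basin of an attracting periodic orbit would instead concentrate on finitely many points. So there is no such orbit, and (i) is proved.

We now turn to transport. Let $d_\sigma=\kappa g_\sigma(z)+O(\varepsilon)$ be the change of $z$ under $P_\sigma$, with the term $-2\sigma A$ removed. The sum of these displacements follows $x(t)$ up to a bounded error. Let $u_k$ be the displacement in the $k$th half period minus its $\mu$-average, and let $S_n=u_1+\dots+u_n$.

We have $[d_\sigma]\le C\kappa$. Multiplying a density by $d_\sigma$, or by its centred version, multiplies its norm by at most $C\kappa$. So, for a probability density of bounded norm on an admissible curve, (16) gives

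$$|\langle u_ku_l\rangle|\le C\kappa^2\lambda^{|l-k|}\|\rho\|.$$

Consider next $\langle u_{k_1}u_{k_2}u_{k_3}u_{k_4}\rangle$ with $k_1\le\dots\le k_4$. Applying (16) across the last gap shows that it is $O(\lambda^{k_4-k_3})$. By (14) we also have $[d_\sigma\psi]=O([\psi]+\sup|\psi|)$. We can therefore apply (16) across the first gap as well, which gives $O(\lambda^{k_2-k_1}+\lambda^{k_1})$. Summing the geometric mean of the two bounds yields $\langle S_n^4\rangle=O(n^2)$.

By the Borel–Cantelli lemma, $S_n/n\to0$ almost everywhere on each line of constant $p$. By Fubini's theorem the same holds almost everywhere in phase space. In the original time units this says

$$J=\frac w{2\pi}\big[\mu(d_+)+\mu(d_-)\big].$$

Each $m(d_\sigma\circ P^n)$ is continuous in $a$, and the convergence is uniform. This proves (ii).

For fixed $j$, the correlation $\langle u_ku_{k+j}\rangle$ converges as $k\to\infty$ with fixed parity. Hence $\langle S_n^2\rangle/n$ converges. Since $\|\bar\rho-1\|\le C/\kappa$, the term $j=0$ is $\kappa^2\int_0^1g_\sigma^2\,dz$ with relative error at most $C/\kappa$. The other terms add up to at most $C\kappa^{3/2}$. Parseval's identity gives (7) for smooth ensembles in $|p|\le1$, which are superpositions of measures on horizontal lines.

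Any bounded density of bounded support reaches this region after a fixed time, and is still bounded then. We approximate it in $L^2$ by smooth densities, and control the error with the fourth moment of $S_n/\sqrt n$. This proves (iv).

Let us now compute the current. The function $g_-$ is Hölder continuous with exponent $1/2$. So $\mu(d_-)$ is, up to $O(\varepsilon^{1/2})$, a limit of integrals $\kappa\int g_-(h_+)\bar\rho\,dz$. On each cell we integrate by parts:

$$\kappa\int g_-(h_+)\,\bar\rho\,dz=\Big[G_-(h_+)\frac{\kappa\bar\rho}{h_+'}\Big]-\int G_-(h_+)\,d\Big(\frac{\kappa\bar\rho}{h_+'}\Big). \tag{17}$$

The function $\kappa\bar\rho/h_+'$ differs from $1/g_+'$ by at most $C/\kappa$, both in supremum and in variation. We may therefore replace it by $1/g_+'$, which is smooth in $s$ and vanishes at the left end of the cell. One more integration by parts in $s$ bounds the remaining integral by $C/\kappa$, because $G_-$ has zero mean and $|dh_+/ds|\ge c\kappa$.

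The boundary terms at the right ends are the first terms in (4). For $\mu(d_+)$ the left ends survive instead, and they give the second terms with their minus sign. This proves (iii).

To count the reversals, note that $\Phi$ has period $1/2$ and zero mean in $A$. Each of its Fourier coefficients in $A$ is a finite sum of exponentials $e^{i\omega\kappa}$ with real frequencies $\omega$. If $\Phi\not\equiv0$, one of these sums is nonzero. It is bounded, and its mean square over $[K,2K]$ tends to a positive limit as $K\to\infty$. So its modulus exceeds some $c>0$ on a fixed fraction of $[K,2K]$. For those $\kappa$, the function $\Phi(\cdot,\kappa)$ takes values above $c/2$ and below $-c/2$.

While $A$ advances by $1/2$, $\kappa$ changes by only $o(1)$. By (6), $J$ therefore changes sign in a fixed fraction of these steps. The interval of amplitudes contains a number of steps of order $(Kbw)^{-2}$, which proves (v). Moreover, every simple zero of $\Phi(\cdot,\kappa)$ locates a reversal, with an error in $A$ of order $1/\kappa$.

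The first Fourier coefficient gives a convenient test: $\Phi\not\equiv0$ if $f_1\ne0$ and the largest of the numbers $-g_+(x_j)$, $g_-(x_j)$ occurs only once. When $f$ is even, $g_-(x)=g_+(-x)$, and these numbers are $\pm g_+(x_j)$. We now apply the result to three families.

Consider first the sawtooth, with $f=\Delta(1-\ell)$ for $|x|<\ell/2$ and $f=-\Delta\ell$ on the rest of the period, where $0<\ell<1$. Here $g_+'(x)=\sqrt2\sum_{x_j<x}\Delta_j(x-x_j)^{-1/2}$. This series alternates and its terms decrease strictly, so the potential is fold-free. In particular $g_+(\ell/2)\ne g_+(-\ell/2)$. Also $f_1\neq0$ and, by (3),

$$g_+(\ell/2)+g_+(-\ell/2)=\frac{\sqrt2\Delta}{\pi}\sum_{n\ge1}\frac{\sin2\pi n\ell}{n^{3/2}}=\frac{\Delta}{\sqrt2\,\pi\,\Gamma(3/2)}\int_0^\infty\frac{\sqrt t\,\sin2\pi\ell}{\cosh t-\cos2\pi\ell}\,dt.$$

This vanishes only for $\ell=1/2$. So all five statements hold for every asymmetric sawtooth.

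Second, take any smooth potential, and add to its force a sawtooth force of small height $\Delta$ and period $1/N$. The added part of $g_\sigma'$ has modulus at least of order $\Delta\sqrt N$. For large $N$ it dominates, and the potential is fold-free. The numbers in our test are pairwise distinct linear functionals of $f$, by (3). A generic small smooth perturbation therefore makes them distinct and makes $f_1\ne0$, while keeping the potential fold-free. Thus every smooth force is a uniform limit of forces for which (i)–(v) hold.

Third, for the potential of Ref. [3], four arbitrarily small kinks suffice. That potential is a positive multiple of $-\sin\theta-\frac14\sin2\theta$, with $\theta=2\pi(x-x_0)$. Up to positive factors,

$$g_\pm=\cos(\theta\mp\tfrac\pi4)+2^{-3/2}\cos(2\theta\mp\tfrac\pi4),\qquad g_+'+g_-'=-\sin\theta\,(1+\sqrt2\cos\theta).$$

With $\xi=\tan(\theta/2-\pi/8)$, the equation $g_+'=0$ becomes $\xi^4-6\xi^2+8\xi+1=0$. The derivative of this quartic is $4(\xi-1)^2(\xi+2)$, and the quartic is negative at $\xi=-2$ and positive at $\xi=1$. So $g_+$ has exactly two critical points, both nondegenerate.

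Checking signs places the maximum in $0<\theta<\pi/4$ and the minimum in $-3\pi/4<\theta<-\pi/2$. It follows that $g_-'<0$ at the maximum and $g_-'>0$ at the minimum. In the normalization above, $\max g_+\ge5/4>-\min g_+$.

Add to $f$ a step function of zero mean that is even in $\theta$. Give it a jump $-\Delta$ at a distance $\Delta^{5/6}$ to the left of the maximum of $g_+$, and a jump $+\Delta$ at the same distance to the left of the minimum. The other two jumps are their mirror images. This changes $g_+'$ by $\sqrt2\Delta_j(x-x_j)^{-1/2}$ to the right of each kink, plus terms of order $\Delta$.

Just to the left of the first two kinks the original slope has size $\Delta^{5/6}\gg\Delta$, so its sign is unchanged. Between each of these kinks and the old extremum, the new term has size at least $\Delta^{7/12}\gg\Delta^{5/6}$ and fixes the sign. Beyond the extremum it has the same sign as the original slope, and it dominates the terms of order $\Delta$ nearby. At the two mirror kinks the new term again has the sign of the original slope, by the signs of $g_-'$ just found. So the potential is fold-free for small $\Delta$. It passes our test because $\max g_+>-\min g_+$.

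For the smooth potential of Ref. [3] itself, the maps $h_\sigma$ have folds, and we can prove only a finite-time analogue. Fix a small $r_0>0$. Call an amplitude nonresonant if $h_\sigma$ maps each critical point of $g_\sigma$ at least $r_0$ away, modulo one, from those of $g_{-\sigma}$. This excludes a fraction of order $r_0$ of each period in $A$. Start the ensemble at mid-swing, with uniformly distributed positions and the velocity of the free oscillation.

Fix $N$ and a large $K$, and let $\delta$ be small. At nonresonant amplitudes, the mean displacement in the $n$th period, for $2\le n\le N$, is then

$$\sqrt\kappa\,\sum_\sigma\sum_{g_\sigma'(z)=0}\frac{(g_{-\sigma})_\pm\big(h_\sigma(z)\big)}{\sqrt{|g_\sigma''(z)|}}+R_n,\qquad|R_n|\le Cn. \tag{18}$$

Here $(\cdot)_\pm$ is the transform (3), with the upper sign at maxima and the lower sign at minima. The constant $C$ may now depend on $r_0$.

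To prove this, note that (10) holds without singularities, so for fixed $N$ it is enough to treat the maps $h_\sigma$. Let $\mathcal L$ and $\mathcal L'$ transport densities on the circle under $h_\sigma$ and $h_{-\sigma}$. If $\rho$ vanishes within a distance $\ell\ge C/\kappa$ of the critical points, the proof of (12) gives ${\rm var}\,\mathcal L\rho\le C\|\rho\|/(\kappa\ell)$.

Split the uniform density at the distances $C/\kappa$ and $c\kappa^{-1/2}$ from the critical points, with $c$ small. The inner part has mass at most $C/\kappa$. The middle part is mapped to a density of norm at most $C$, supported at least $r_0/2$ from the next critical points. Its second image therefore has variation at most $C/\kappa$.

The outer part is mapped to $1+\chi$ with $\|\chi\|\le C\kappa^{-1/2}$. Split $\chi$ at the distance $\kappa^{-1/2}$ from the next critical points. This shows that $\mathcal L'\chi$ is within $C/\kappa$ of a constant in $L^1$. Since mass is conserved, the three estimates give $\|\mathcal L'\mathcal L1-\mathcal L'1\|_1\le C/\kappa$.

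By induction, the density after $n$ steps is within $Cn/\kappa$ in $L^1$ of the image of $1$ under the last step alone. The mean displacement in a half period is thus $\kappa\int_0^1g_{-\sigma}(h_\sigma)dz$, up to $Cn$. Stationary phase gives (18). The sum in (18) has zero mean in $A$, and the largest frequency in its first harmonic occurs only once. As in the proof of (v), it takes both signs in a fixed fraction of the periods, also at nonresonant amplitudes if $r_0$ is small. So (18) gives reversals for the smooth potential, but only for observation times $N\ll\sqrt\kappa$.

In summary, the current of a deterministic inertia ratchet can reverse with no periodic window, however narrow, and with no anomalous diffusion. The direction is set by where one turning point sends the extrema of its kick at the next turning point. This depends periodically on the length $2A$ of the swing, and Eq. (4) gives the resulting current. The infinite-time results require kinks and the regime (5). They do not cover the smooth potential at $b=0.1$ and $w=0.67$, and they do not contradict the bifurcation observed there [3]. They show that such a bifurcation is not the general origin of current reversal.

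**References**

[1] P. Reimann, Phys. Rep. **361**, 57 (2002); P. Hänggi and F. Marchesoni, Rev. Mod. Phys. **81**, 387 (2009).

[2] P. Jung, J. G. Kissner and P. Hänggi, Phys. Rev. Lett. **76**, 3436 (1996).

[3] J. L. Mateos, Phys. Rev. Lett. **84**, 258 (2000).

[4] W.-S. Son, I. Kim, Y.-J. Park and C.-M. Kim, Phys. Rev. E **68**, 067201 (2003).

[5] M. Barbi and M. Salerno, Phys. Rev. E **62**, 1988 (2000).

[6] A. Kenfack, S. M. Sweetnam and A. K. Pattanayak, Phys. Rev. E **75**, 056215 (2007).

[7] J. Groeneveld and R. Klages, arXiv:nlin/0207015; G. Keller, P. J. Howard and R. Klages, arXiv:0801.2413.

[8] L. Cavallasca, R. Artuso and G. Casati, arXiv:nlin/0703005, using the method of A. B. Rechester and R. B. White, Phys. Rev. Lett. **44**, 1586 (1980).

[9] B. V. Chirikov and D. L. Shepelyansky, Sov. Phys. Tech. Phys. **27**, 156 (1982); R. Graham, M. Schlautmann and D. L. Shepelyansky, Phys. Rev. Lett. **67**, 255 (1991).

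[10] A. B. Nordmark, J. Sound Vib. **145**, 279 (1991).

[11] S. Banerjee, J. A. Yorke and C. Grebogi, Phys. Rev. Lett. **80**, 3049 (1998).

[12] J. De Simoi and D. Dolgopyat, arXiv:1112.2400.

[13] N. Chernov and D. Dolgopyat, Mem. Amer. Math. Soc. **198**, no. 927 (2009).

[14] A. Lasota and J. A. Yorke, Trans. Amer. Math. Soc. **186**, 481 (1973).

[15] M. F. Demers and C. Liverani, Trans. Amer. Math. Soc. **360**, 4777 (2008).
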